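\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title[A short proof of the $8n/5$ gap]{A short proof of the $8n/5$ gap for minimal hypersurfaces of constant scalar curvature in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Xu, Xu and Zhao proved that if a complete minimal hypersurface of $\mathbb S^{n+1}(1)$, $n\ge4$, has constant $S=|h|^2>n$, then $S>8n/5$. We give a short proof. If $n<S\le 8n/5$, one explicit bounded function of $\tr h^3$ and $\tr h^4$ is a strict supersolution of a drift Laplacian at every point, which contradicts the Omori--Yau maximum principle.
\end{abstract}
\maketitle

\section{Introduction}

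Let $M^n$ be a minimal hypersurface of the unit sphere whose second fundamental form $h$ has constant squared norm $S>n$. The second gap problem, a part of Chern's conjecture, asks whether $S\ge2n$. For closed $M$, Peng and Terng \cite{PT} proved $S>n+\frac1{12n}$. The bound was raised to $\frac43n$ by Yang and Cheng \cite{YC}, to $\frac{10}7n$ by Suh and Yang \cite{SY}, and to $\frac{85}{59}n$ by Chen \cite{Chen}. Cheng, Li, Wei and Yin \cite{CLWY} obtained $\frac32n$ for complete $M$. To our knowledge, the best bound proved so far is the following one, and its only proof is in \cite{LXXZ}. (A remark there announces $\frac{32}{19}n$ without proof.)

\begin{theorem}[Li--Xu--Xu--Zhao]\label{main}
Let $x:M^n\to\mathbb S^{n+1}(1)$, $n\ge4$, be a minimal immersion, complete in the induced metric. If $S$ is constant and $S>n$, then $S>\frac85n$.
\end{theorem}

We give a simpler proof. Assume from now on that $n\ge4$ and $n<S\le\frac85n$, so that
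\[
 t:=1-n/S\in(0,\tfrac38].
\]
\emph{Rescale the metric so that $|h|=1$.} The ambient sphere then has curvature $c=(1-t)/n$. Put
\[
 y=\tr h^3,\qquad f_4=\tr h^4,\qquad
 b=\frac{13}{36}+\frac1{6n}-\frac{f_4}2+\frac{y^2}3,\qquad F=b\,e^{y^2/2}.
\]
Our new result is the following local inequality.

\begin{proposition}\label{prop}
At every point of $M$,
\[
 \Delta F-\langle\nabla(y^2),\nabla F\rangle\le-\frac{t}{3200\,n}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $y^2$ and $F$ do not depend on the choice of unit normal, and they are smooth and bounded. The field $\nabla(y^2)$ is bounded because $|\nabla h|$ is constant by Simons' identity. The Ricci curvature is bounded by the Gauss equation. So the Omori--Yau principle \cite{Omori,Yau} gives a sequence of points along which $|\nabla F|\to0$ and $\liminf\Delta F\ge0$. This contradicts Proposition \ref{prop}.
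\end{proof}

\subsection*{What is simpler}
For the classical test function $f_4-\mathrm{const}\cdot y^2$, the Laplacian contains a useful term $y\Delta y$ and a harmful term $|\nabla y|^2$ with the same coefficient. For our $F$ these coefficients are $\frac23+b$ and $\frac23+b(1-y^2)$. The second one drops when $y^2$ or $f_4-y^2$ is large, and these are the two situations in which $|\nabla y|^2$ is hard to absorb.

As a result, we do not need the following parts of \cite{LXXZ}:
\begin{itemize}
\item the critical point relation for $\nabla h$ and the projection it defines;
\item the commutator estimate (Lemma 2.1 there) and the second scalar inequality based on it;
\item the inequality for the Gram matrix of $\nabla h$ quoted from \cite{CLWY};
\item the spectral coupling (Lemma 4.1 there), the division into cases according to $y^2$, and the interpolation in $1/n$.
\end{itemize}
We also do not symmetrize $\nabla^2h$. Both of our tensor estimates come from one elementary inequality, Lemma \ref{tensor}, and the proof ends with two explicit quadratics.

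\subsection*{What is borrowed}
Combining $f_4$, $y^2$ and the Peng--Terng identity, with the help of the tensor $K$ below, goes back to \cite{YC}. The contractions of $\nabla^2h$ that we use and the inequality $\Omega\ge0$ appear in \cite{Chen,CLWY}, and \eqref{var} is a form of \cite[Lemma 2.2]{CLWY}. From \cite{LXXZ} we take the ideas of letting the weights depend on $y^2$ and of keeping the terms $\tr(h^2K^2)$ and $\tr(h^3K)$. We prove all of these estimates in the form we need. Apart from the Omori--Yau principle, we quote only the classical identities \eqref{classical} and \eqref{PT0}.

\section{Notation and identities}

Fix a point and an orthonormal frame with $h_{ij}=\lambda_i\delta_{ij}$ there. Then $\sum\lambda_i=0$ and $\sum\lambda_i^2=1$. The covariant derivatives $h_{ijk}$ and $h_{ijkl}$ are symmetric and trace-free in $i,j,k$. Simons' identity \cite{Simons} and the Ricci identity give
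\begin{equation}\label{classical}
 \Delta h=-th,\qquad |\nabla h|^2=t,\qquad
 h_{iill}-h_{llii}=(\lambda_i-\lambda_l)(c+\lambda_i\lambda_l).
\end{equation}
Let $T_{ijk}=h_{ijk}/\sqrt t$, so that $|T|=1$, and let $A=\sum\lambda_i^2T_{ijk}^2$ and $B=\sum\lambda_i\lambda_jT_{ijk}^2$. For constant $S$, the Peng--Terng identity \cite{PT} reads
\begin{equation}\label{PT0}
 |\nabla^2h|^2/t=1-(2n+3)c+3(A-2B).
\end{equation}

We use the following functions of the principal curvatures:
\[
 v=\tfrac2n\le\tfrac12,\qquad \theta=y^2+v,\qquad
 K_i=\lambda_i^2-y\lambda_i-\tfrac1n,\qquad p=\sum K_i^2=f_4-y^2-\tfrac1n.
\]
The vectors $(1,\dots,1)$, $(\lambda_i)$ and $(K_i)$ are mutually orthogonal, $\sum\lambda_i^2K_i=p$, and $b=\frac{13}{36}-\frac p2-\frac\theta6$. For the first derivatives, put
\[
 G_l=\sum_{i,j}T_{ijl}^2,\quad g=\sum_lK_lG_l,\qquad
 D_l=\sum_i\lambda_i^2T_{iil},\quad d=\sum_lD_l^2,\quad \delta=\sum_l\lambda_l^2D_l^2 .
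\]
Differentiating the constants $|h|^2$ and $|\nabla h|^2$ gives
\begin{equation}\label{constraints}
 \sum_i\lambda_iT_{iil}=0,\qquad \sum_i\lambda_ih_{iill}=-tG_l,\qquad \sum_{i,j,k}T_{ijk}h_{ijkl}=0 .
\end{equation}
In particular $D_l=\sum_iK_iT_{iil}$, so $d\le p$ by the Cauchy--Schwarz inequality.

Regard the numbers $T_{ijk}^2$ as probabilities. Let $y+u$ be the mean of $\lambda_i+\lambda_j+\lambda_k$, and let $w$ be its variance. Then
\[
 3\sum\lambda_lG_l=y+u,\qquad 3(A+2B)=(y+u)^2+w,\qquad 3A=3g+y(y+u)+\tfrac32v,
\]
and \eqref{PT0} becomes
\begin{equation}\label{PT}
 |\nabla^2h|^2/t=6g+y^2-u^2-w-1+\tfrac32v+t\bigl(2+\tfrac32v\bigr).
\end{equation}

The product rule and $\Delta h=-th$ give $|\nabla y|^2=9td$, $\Delta y=t(2u-y)$ and
\[
 \tfrac12\Delta f_4=2t(2A+B-f_4)=t\bigl[3g-2p+\tfrac13(u^2+w)+\tfrac53yu-\tfrac23y^2+\tfrac v2\bigr].
\]
Therefore
\begin{align*}
 e^{-y^2/2}\bigl(\Delta F-\langle\nabla(y^2),\nabla F\rangle\bigr)
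 &=\Delta b+by\Delta y+b(1-y^2)|\nabla y|^2\\
 &=-\tfrac12\Delta f_4+\bigl(\tfrac23+b\bigr)y\Delta y+\bigl(\tfrac23+b(1-y^2)\bigr)|\nabla y|^2=-tR,
\end{align*}
where
\begin{equation}\label{R}
 R=3g-2p+\tfrac13(u^2+w)+\bigl(\tfrac13-2b\bigr)yu+by^2+\tfrac v2-\bigl(6+9b(1-y^2)\bigr)d .
\end{equation}
So Proposition \ref{prop} follows once we show that $R\ge1/(3200n)$.

\section{Two algebraic lemmas}

\begin{lemma}\label{spectral}
We have $\Omega:=1-\theta-2p\ge0$. In particular $\theta\le1$, $p\le\frac12$ and $f_4\le1-p$. Moreover,
\[
 \sum\lambda_i^2K_i^2\le p(1-\theta-p),\qquad \Bigl|\sum\lambda_i^3K_i-yp\Bigr|\le p\sqrt\Omega .
\]
\end{lemma}

\begin{proof}
Bessel's inequality for the $i$th coordinate vector gives $1-\frac1n-\lambda_i^2\ge0$ and $K_i^2\le p(1-\frac1n-\lambda_i^2)$. Multiplying by $\lambda_i^2$ and summing, we get $1-\theta-p\ge0$ and the first displayed inequality. Hence the vector $\Pi_i=\lambda_i(K_i-p)$ satisfies $|\Pi|^2=\sum\lambda_i^2K_i^2-p^2\le p\Omega$. Thus $\Omega\ge0$, whether or not $p=0$. Finally, $\sum\lambda_i^3K_i-yp=\sum\Pi_iK_i$, and we apply the Cauchy--Schwarz inequality.
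\end{proof}

\begin{lemma}\label{tensor}
Let $U_{ijk}$ be symmetric and trace-free, and let $a_{il}$ be real numbers with $\sum_ia_{il}=0$ for every $l$. Then
\[
 |U|^2\ge2\sum_{i,l}a_{il}U_{iil}-\frac13\sum_{i,l}a_{il}^2-\frac{2}{3(1+v)}\sum_la_{ll}^2 .
\]
\end{lemma}

\begin{proof}
Fix $l$ and put $z=2a_{ll}/(n+2)$. Then
\[
 2\sum_ia_{il}U_{iil}=2\sum_i(a_{il}-z)U_{iil}
 \le\Bigl[U_{lll}^2+3\sum_{i\ne l}U_{iil}^2\Bigr]+\Bigl[(a_{ll}-z)^2+\frac13\sum_{i\ne l}(a_{il}-z)^2\Bigr].
\]
The second bracket equals $\frac13\sum_ia_{il}^2+\frac{2n}{3(n+2)}a_{ll}^2$. The sum over $l$ of the first brackets is at most $|U|^2$.
\end{proof}

\section{Two estimates}

We use one choice of weights throughout:
\[
 m=\frac4{2-\theta},\qquad s=m-2,\qquad \kappa=mp,\qquad
 \rho_0=\frac{19}6-\sqrt{2+12p},\qquad \rho=\frac{(1-\theta)\rho_0}{\sqrt{1+v}} .
\]
Then $0\le s\le2\theta\le2$ and $0\le\rho\le\rho_0\le2$, and
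\begin{equation}\label{weights}
 m\theta=2s,\qquad m(1-\theta)=2-s,\qquad mb=\tfrac{13}{18}+\tfrac s{36}-\tfrac\kappa2 .
\end{equation}
Since $\sqrt{2+12p}\ge1+\sqrt{6p}$, we have $\sqrt p\,\rho_0\le\sqrt p\,(\frac{13}6-\sqrt{6p})\le\frac{169}{144\sqrt6}<\frac12$. Hence
\begin{equation}\label{rho}
 \frac14-\rho^2p\ge\frac14-\frac{(1-\theta)^2}{4(1+v)}\ge\frac\theta m+\frac v6(1-\theta)^2 .
\end{equation}

The first estimate controls the term $3g-2p$ in \eqref{R}.

\begin{lemma}\label{hessian}
With $N=\sum\lambda_i^2\bigl(2sK_i-\frac y4\lambda_i-\frac v2\bigr)^2$, we have
\[
 m(3g-2p)\ge u^2+w+\tfrac18yu+\tfrac32(m+\rho)^2\delta+\tfrac14-\tfrac{29}{32}y^2-\tfrac{25}{16}v+(2s-s^2-\rho^2)p-N .
\]
\end{lemma}

\begin{proof}
Put $\beta=\frac34(m+\rho)$, $\alpha=\frac32s-\beta$, $\epsilon_l=\frac y2\lambda_l+v$, and
\[
 a_{il}=\lambda_i(\alpha K_l-t\epsilon_l)+\beta K_i\lambda_l .
\]
For fixed $l$, let $U_{ijk}=h_{ijkl}+\beta\lambda_lD_lT_{ijk}$. By \eqref{constraints},
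\[
 |U|^2=\sum_{i,j,k}h_{ijkl}^2+\beta^2\lambda_l^2D_l^2,\qquad
 \sum_ia_{il}U_{iil}=\sum_ia_{il}h_{iill}+\beta^2\lambda_l^2D_l^2 .
\]
Apply Lemma \ref{tensor} to $U$, keeping the $l$th column of $a$ and replacing the other columns by zero. Summing over $l$ gives
\begin{equation}\label{bessel}
 |\nabla^2h|^2\ge\beta^2\delta+2\sum a_{il}h_{iill}-\tfrac13\sum a_{il}^2-\tfrac23\sum\lambda_l^2\bigl(\tfrac32sK_l-t\epsilon_l\bigr)^2 .
\end{equation}
By \eqref{classical} and \eqref{constraints}, $\sum K_i\lambda_lh_{iill}=-tg+\sum K_i(\lambda_i^2-y\lambda_i-c)=p-tg$. Hence
\[
 \sum a_{il}h_{iill}=\beta p-\tfrac32stg+t^2\bigl(\tfrac16y(y+u)+v\bigr),\qquad
 \sum a_{il}^2=(\alpha^2+\beta^2)p+t^2\bigl(\tfrac14y^2+2v\bigr).
\]
Also $2\beta-\frac13(\alpha^2+\beta^2)=\frac38(4+4s-s^2-\rho^2)$. Dividing \eqref{bessel} by $t$ and using \eqref{PT}, we get
\begin{align*}
 3mg+y^2-u^2-w-1+\tfrac32v
 \ge{}&\frac1t\Bigl[\tfrac38(4+4s-s^2-\rho^2)p+\beta^2\delta-\tfrac23\sum\lambda_l^2\bigl(\tfrac32sK_l-t\epsilon_l\bigr)^2\Bigr]\\
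 &-t\Bigl[2+\tfrac v6+\tfrac1{12}y^2-\tfrac13y(y+u)\Bigr].
\end{align*}
The right side has the form $c_{-1}/t+c_0-c_1t$. Here $c_1>0$, since $|y|\le1$ and $|y+u|\le3$. By Lemma \ref{spectral} and $4s(1-\theta)\le8\theta(1-\theta)\le2$,
\[
 c_{-1}\ge\tfrac38p\bigl[4-\rho^2+s\bigl(4-s-4s(1-\theta)\bigr)\bigr]\ge0 .
\]
So the inequality remains true when $t$ is replaced by $\frac38$ on the right. After rearranging, this is the assertion.
\end{proof}

The second estimate controls the term in \eqref{R} that contains $d$. Write $\Lambda_+=\max(\Lambda,0)$.

\begin{lemma}\label{gradient}
With $\Lambda=\frac{25}8-\frac23s+\frac13s^2-(9+\frac94m)p$, we have
\[
 \bigl(1+\tfrac m3\bigr)w+\tfrac32(m+\rho)^2\delta-m\bigl(6+9b(1-y^2)\bigr)d\ge-vp\Lambda_+ .
\]
\end{lemma}

\begin{proof}
Let $U_{ijk}=(\lambda_i+\lambda_j+\lambda_k-y-u)T_{ijk}$, so that $|U|^2=w$. By \eqref{constraints}, $U$ is trace-free and $\sum_i\lambda_iU_{iil}=2D_l$. For any real $\nu$, Lemma \ref{tensor} with $a_{il}=\nu\lambda_iD_l$ gives
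\begin{equation}\label{var}
 w\ge\Bigl(4\nu-\frac{\nu^2}3\Bigr)d-\frac{2\nu^2}{3(1+v)}\,\delta .
\end{equation}
Put $\gamma=1+\frac m3$ and $\chi=\frac{19}6-\frac s2-\frac49mv-(1-\theta)\rho_0$. We have $4\sqrt\gamma\le\frac32\gamma+\frac83=\frac{25}6+\frac m2$, and $1+\frac49v\le\sqrt{1+v}$ because $v\le\frac12$. Therefore
\[
 0\le4\sqrt\gamma-\chi\le m\bigl(1+\tfrac49v\bigr)+(1-\theta)\rho_0\le(m+\rho)\sqrt{1+v}.
\]
Multiplying \eqref{var} by $\gamma$ and taking $\nu=\frac{3}{2\sqrt\gamma}(4\sqrt\gamma-\chi)$, we obtain
\[
 \gamma w+\tfrac32(m+\rho)^2\delta\ge\bigl(12\gamma-\tfrac34\chi^2\bigr)d .
\]
So the left side in the lemma is at least $-\Gamma d$, where
\[
 \Gamma=m\theta-8+9mb(1-\theta+v)+\tfrac34\chi^2 .
\]
Since $0\le d\le p$, it suffices to prove $\Gamma\le v\Lambda$.

The nonnegative numbers $1-\theta$, $y^2$, $v$ have sum one, and
\[
 \chi=(1-\theta)\sqrt{2+12p}+y^2\bigl(\tfrac83-\tfrac s4\bigr)+v\bigl(\tfrac{16}9-\tfrac{25}{36}s\bigr).
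\]
By convexity of the square,
\[
 \Gamma\le(1-\theta)\bigl[9mb-\tfrac{13}2+9p\bigr]+y^2\bigl[\tfrac3{64}s^2-\tfrac23\bigr]
 +v\bigl[s-6+9mb+\tfrac34\bigl(\tfrac{16}9-\tfrac{25}{36}s\bigr)^2\bigr].
\]
By \eqref{weights}, the first term equals $(y^2+v)(2-s)(\frac18-\frac94p)$. The total coefficient of $y^2$ is then at most $\frac14+\frac3{16}-\frac23<0$. The total coefficient of $v$ is
\[
 \tfrac{337}{108}-\tfrac{157}{216}s+\tfrac{625}{1728}s^2-\bigl(9+\tfrac94m\bigr)p
 =\Lambda-\tfrac1{1728}\bigl(8+104s-49s^2\bigr)\le\Lambda. \qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop}}

Multiply \eqref{R} by $m$ and apply Lemmas \ref{hessian} and \ref{gradient}. With
\[
 L=2mb-\tfrac m3-\tfrac18=\tfrac{47}{72}-\tfrac5{18}s-\kappa,
\]
the result is
\begin{equation}\label{sum}
\begin{split}
 mR\ge{}&\bigl(1+\tfrac m3\bigr)u^2-Lyu+\bigl(\tfrac14-\rho^2p\bigr)+\bigl(mb-\tfrac{29}{32}\bigr)y^2+\bigl(\tfrac s2-\tfrac9{16}\bigr)v\\
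 &+(2s-s^2)p-N-vp\Lambda_+ .
\end{split}
\end{equation}
Since $1+\frac m3\ge\frac m2$, the two terms containing $u$ add up to at least $-L^2y^2/(2m)$. The next term is bounded by \eqref{rho}. For $N$, we use Lemma \ref{spectral} and the AM--GM inequality $s|y|\sqrt\Omega\le\frac14s\theta+\frac12my^2\Omega$:
\begin{align*}
 N&=4s^2\sum\lambda_i^2K_i^2-sy\sum\lambda_i^3K_i-2svp+\tfrac1{16}y^2f_4+\tfrac14\theta v\\
 &\le p\bigl[4s^2(1-\theta-p)+\tfrac14s\theta\bigr]
 +y^2\bigl[\tfrac1{16}(1-p)-sp+\tfrac12mp\Omega\bigr]+v\bigl[\tfrac14\theta-2sp\bigr].
\end{align*}
By \eqref{weights}, $\frac12m\Omega=1-\frac s2-\kappa$ and
\[
 2s-s^2-4s^2(1-\theta-p)-\tfrac14s\theta=\theta E,\qquad E:=2-\tfrac{17}4s+\tfrac32s^2+2s\kappa .
\]
Insert these bounds in \eqref{sum}, multiply by $m$, and use $\theta=y^2+v$. We obtain
\[
 m^2R\ge y^2\,Y+v\,V,
\]
where
\begin{align*}
 Y&=1+\kappa E+m\bigl(mb-\tfrac{31}{32}\bigr)-\tfrac12L^2+\kappa\bigl(\tfrac1{16}+s-\tfrac12m\Omega\bigr)\\
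 &=\frac{3047-100s-112s^2}{10368}+\Bigl(\frac{103}{144}-\frac{127}{36}s+\frac32s^2\Bigr)\kappa+\Bigl(2s+\frac12\Bigr)\kappa^2,\\[4pt]
 V&=1+\kappa E+m\bigl(\tfrac s2-\tfrac9{16}-\tfrac\theta4\bigr)+\tfrac m6(1-\theta)^2+\kappa(2s-\Lambda_+)\\
 &=\Bigl[\frac{s^2}2-\frac s{16}-\frac18+\frac{(2-s)^2}{6(2+s)}\Bigr]+\kappa\Bigl[2-\frac94s+\frac32s^2+2s\kappa-\Lambda_+\Bigr].
\end{align*}
It remains to bound $Y$ and $V$ for $0\le s\le2$ and $\kappa\ge0$.

\smallskip
\emph{Claim: $Y\ge0$.} The first term of $Y$ is at least $\frac{2399}{10368}>\frac29$, and $2s+\frac12\ge\frac12(1+s)^2$. So the first and last terms add up to at least $\frac23(1+s)\kappa$. Hence
\[
 Y\ge\Bigl(\frac{199}{144}-\frac{103}{36}s+\frac32s^2\Bigr)\kappa\ge0,
\]
because the discriminant of this quadratic in $s$ is $-\frac{137}{1296}$.

\smallskip
\emph{Claim: $V\ge\frac1{400}$.} The inequality $\frac{(2-s)^2}{6(2+s)}\ge\frac8{27}(1-s)$ is equivalent to $(2-5s)^2\ge0$. So the first bracket of $V$ is at least
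\[
 \frac{s^2}2-\frac{155}{432}s+\frac{37}{216}\ge\frac{37}{216}-\frac12\Bigl(\frac{155}{432}\Bigr)^2>\frac5{48}+\frac1{400}.
\]
If $\Lambda\le0$, the second term of $V$ is nonnegative. If $\Lambda>0$, it equals
\[
 \Bigl(\frac76s^2-\frac{19}{12}s-\frac98\Bigr)\kappa+\Bigl(2m+\frac9m-\frac74\Bigr)\kappa^2 .
\]
The first coefficient is at least $-\frac98-\frac{361}{672}>-\frac53$, and the second is at least $6\sqrt2-\frac74>\frac{20}3$. Since $-\frac53\kappa+\frac{20}3\kappa^2\ge-\frac5{48}$, the claim follows.

\smallskip
As $m\le4$, we conclude that $R\ge v/6400=1/(3200n)$. This proves Proposition \ref{prop}, and with it Theorem \ref{main}. \qed

\end{document}
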